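# Auslander regularity and triangular Coxeter matrices: a converse, counterexamples, and congruence-uniform lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klász, Marczinzik and Thomas proved that the Coxeter matrix of an Auslander regular algebra is upper triangular up to a permutation of its rows. The Coxeter matrix is, up to sign, the value at $t=-1$ of a polynomial matrix of Bass numbers. We prove that triangularity of this polynomial matrix characterises Auslander–Gorenstein algebras among all algebras of finite self-injective dimension. The Coxeter matrix itself does not suffice, even for incidence algebras of bounded posets. This answers both questions at the end of their paper negatively. We also strengthen the recent solution of Marczinzik's conjecture, and we characterise congruence-uniform lattices by their Coxeter matrices.

## 1. Introduction

### Notation

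Let $A$ be a finite-dimensional algebra over a field $K$. Modules are finitely generated right modules. The simple, indecomposable projective and indecomposable injective modules are $S_x$, $P_x$ and $I_x$, for $x$ in a finite set $V$.

Write $E^\bullet(X)$ for the minimal injective coresolution of $X$, and put $\Omega^{-i}X=\ker(E^i(X)\to E^{i+1}(X))$. The module $I_y$ is a summand of $E^i(X)$ if and only if $\operatorname{Ext}^i(S_y,X)\ne0$. The *grade* of $y$ is
$$g(y)=\inf\{i:\operatorname{Ext}^i(S_y,A)\neq0\}.$$

The algebra $A$ is *$k$-Gorenstein* if $\operatorname{pd}E^i(A)\le i$ for all $i<k$. It is *Auslander–Gorenstein* if this holds for all $k$ and $\operatorname{id}A_A<\infty$. It is *Auslander regular* if, in addition, it has finite global dimension.

Given a total order $\prec$ on $V$, a $V\times V$ matrix is *of type $PU$* if there is a permutation $\rho$ of $V$ such that the first non-zero entry of row $x$ lies in column $\rho(x)$, for every $x$. For an invertible matrix, this means that it has a Bruhat decomposition $U_1PU_2$ with $U_1$ the identity.

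Let $b^i_{xy}$ be the multiplicity of $I_y$ in $E^i(P_x)$. The *Bass matrix* $B(t)$ has entries
$$B(t)_{xy}=\sum_{i\ge0}b^i_{xy}t^i .$$
Suppose $A$ is a quiver algebra of finite global dimension. Its Cartan matrix $\omega$ has rows $\underline{\dim}\,I_x$ and columns $\underline{\dim}\,P_x$, so $\omega^T=B(-1)\,\omega$. Its Coxeter matrix is therefore
$$C=-\omega^T\omega^{-1}=-B(-1).$$

Write $y\leadsto z$ if there is a chain, possibly empty, of non-zero maps $I_z\to\cdots\to I_y$ between indecomposable injectives. For a quiver algebra, this means that there is a path from $y$ to $z$. A total order $\prec$ on $V$ is

- *admissible* if $g(y)>g(z)$ implies $y\prec z$;
- *natural* if $y\leadsto z$ implies $y\preceq z$;
- *compatible* if $g(y)>g(z)$ and $y\leadsto z$ together imply $y\prec z$.

Both admissible and natural orders are compatible. The natural orders of an incidence algebra are the linear extensions of the poset.

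### Previously known results

The main theorem of Klász, Marczinzik and Thomas [KMT, Theorem 3.13] says that if $A$ is Auslander regular, then $C$ is of type $PU$ for every admissible order, and $\rho^{-1}$ is Iyama's grade permutation $\phi$. Klász, Kleinau and Marczinzik proved the same for natural orders of acyclic algebras [KKM, §4].

A converse, for natural orders, is known in three cases:

- incidence algebras of lattices, where the condition is equivalent to distributivity [KMT, IM];
- linear Nakayama algebras and 2-Gorenstein acyclic monomial algebras [KKM];
- acyclic algebras with property $\circledast$ [KKMM, §3.1]. This property requires the last term of each $E^\bullet(P_x)$ to be indecomposable, with index preceding all the indices that occur in earlier terms.

Klász, Kleinau, Marczinzik and Marquardt [KKMM] record the general problem as open and ask whether $\circledast$ can be relaxed. Questions 5.1 and 5.3 of [KMT] ask whether the converse holds, respectively, for 2-Gorenstein acyclic algebras with an admissible order and for bounded posets with a linear extension.

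The main theorem of [KKMM] proves a conjecture of Marczinzik. It says that $A$ is Auslander–Gorenstein if and only if each indecomposable injective has a finite minimal projective resolution with indecomposable last term, and these last terms give a bijection onto the indecomposable projectives.

### New results

**Theorem A.** *Suppose $\operatorname{id}A_A<\infty$, and fix any compatible order. Then $A$ is Auslander–Gorenstein if and only if $B(t)$ is of type $PU$. In that case $\rho=\phi^{-1}$ and $B(t)_{\phi(y),y}=t^{g(y)}$.*

Neither acyclicity nor finite global dimension is assumed. Setting $t=-1$ gives the following.

**Corollary.** *A quiver algebra of finite global dimension with a compatible order is Auslander regular if and only if $C$ is of type $PU$ and the first non-zero entry of each row of $B(t)$ does not vanish at $t=-1$.*

This contains the two forward implications quoted above. It also contains the criterion of [KKMM], because under $\circledast$ those first entries are powers of $t$.

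**Theorem B.** *A finite-dimensional algebra $A$ is Auslander–Gorenstein if and only if every indecomposable injective module is a direct summand of $\Omega^{-d}A$ for some $d\geq0$.*

The Auslander–Gorenstein property is left-right symmetric. So, dually, it suffices that every indecomposable projective be a summand of some syzygy of an injective module. This removes the finiteness, indecomposability and injectivity requirements from Marczinzik's condition.

The next result shows that $B(t)$ cannot be replaced by $C$ in Theorem A.

**Theorem C.** *For every positive multiple $m$ of $4$ there is a bounded poset $R_m$ with $6m+8$ elements such that, over every field:*

1. *its Coxeter matrix is of type $PU$ for every linear extension and for every admissible order;*
2. *its incidence algebra is $m$-Gorenstein but not $(m+1)$-Gorenstein.*

Thus Questions 5.1 and 5.3 of [KMT] both have negative answers. The answer to Question 5.1 stays negative if "2-Gorenstein" is replaced by "$k$-Gorenstein" for any fixed $k$.

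Finally, we extend the lattice theorem of [KMT] from linear extensions to arbitrary orders.

**Theorem D.** *For a finite lattice $L$ with Coxeter matrix $C$, the following are equivalent:*

1. *$L$ is congruence-uniform;*
2. *$C$ is of type $PU$ for some total order on $L$;*
3. *the matrix $(|C_{xy}|)$ has permanent $1$.*

*In that case $\rho$ is rowmotion, and $C$ has permanent $(-1)^{|L|+e}$, where $e$ is the number of cover relations of $L$.*

Theorem D applies, for example, to Tamari lattices and to weak orders of finite Coxeter groups. Congruence-uniform lattices lie strictly between the distributive lattices of [KMT] and the semidistributive lattices. The latter were characterised in [D+] as the lattices whose Coxeter permutation is independent of the linear extension. Our convention for rowmotion is that of [D+], which is inverse to that of [KMT].

## 2. Proofs of Theorems A and B

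We use two known facts.

**(F1)** [KMT, Theorem 3.3] $A$ is Auslander–Gorenstein if and only if $\operatorname{pd}I_y=g(y)<\infty$ for all $y$.

**(F2)** [AR, Proposition 5.4], [KMT, Theorem 3.12] If $A$ is Auslander–Gorenstein, then $\Omega^{-g(y)}P_{\phi(y)}\cong I_y$ for all $y$.

Both theorems rest on the following lemma. The bound on $\operatorname{pd}Z$ in its proof, and the induction on the Gorenstein level used afterwards, also appear in dual form in [KKMM].

**Lemma 1.** *Suppose that $I_y$ is a direct summand of $\Omega^{-d}A$ and that $A$ is $g(y)$-Gorenstein. Then $d=g(y)=\operatorname{pd}I_y$.*

*Proof.* Put $g=g(y)$. Since $I_y$ is a summand of $E^d(A)$, we have $g\le d$. Let $Z=\Omega^{-g}A$. The sequences
$$0\to\Omega^{-i}A\to E^i(A)\to\Omega^{-i-1}A\to0\qquad(i<g)$$
show inductively that $\operatorname{pd}Z\le g$.

Since $Z$ is essential in $E^g(A)$, it contains a copy of $S_y$. As $I_y$ is injective, the inclusion $\iota:S_y\to I_y$ factors through $Z$.

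The inclusion $I_y\subseteq\Omega^{-d}A\subseteq E^d(A)$ is a cocycle of $\operatorname{Hom}(I_y,E^\bullet(A))$ whose restriction to $S_y$ is non-zero. By minimality, $\operatorname{Hom}(S_y,E^\bullet(A))$ has zero differential. Hence
$$\iota^*:\operatorname{Ext}^d(I_y,A)\to\operatorname{Ext}^d(S_y,A)$$
is non-zero. It factors through $\operatorname{Ext}^d(Z,A)$, so $d\le g$.

Thus $d=g$, and $I_y$ is a summand of $Z$, so $\operatorname{pd}I_y\le g$. Equality holds because $\operatorname{Ext}^g(I_y,A)\ne0$. ∎

**Proof of Theorem B.** Necessity follows from (F2).

Conversely, suppose that every $I_y$ is a summand of some $\Omega^{-d}A$. Then all grades are finite. Every algebra is $0$-Gorenstein. Suppose $A$ is $k$-Gorenstein, and let $I_y$ be a summand of $E^k(A)$. Then $g(y)\le k$, so Lemma 1 gives $\operatorname{pd}I_y=g(y)\le k$. Hence $A$ is $(k+1)$-Gorenstein.

By induction, Lemma 1 applies to every $y$, and (F1) finishes the proof. ∎

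**Lemma 2.** *Let $\operatorname{id}X<\infty$, and let $I_y$ be a summand of $E^i(X)$. Then there are $d\ge i$ and $w\leadsto y$ such that $I_w$ is a summand of $\Omega^{-d}X$, with $w=y$ if $d=i$.*

*Proof.* Decompose every term of $E^\bullet(X)$ into indecomposables, and start at a summand $I_y$ of $E^i(X)$. If the differential is non-zero on the current summand, move along a non-zero component to a summand of the next term.

Since the coresolution is finite, this process stops at a summand $I_w$ of some $E^d(X)$ on which the differential vanishes. Then $I_w$ is an injective submodule of $\Omega^{-d}X$, hence a direct summand. ∎

**Lemma 3.** *If $A$ is Auslander–Gorenstein, then every non-zero $\Omega^{-i}P_x$ is indecomposable.*

*Proof.* We use induction on $i$, the case $i=0$ being clear. Suppose $Z=\Omega^{-i}P_x$ is indecomposable. Put $E=E^i(P_x)$, and let $\Gamma$ be the algebra of endomorphisms of $E$ that preserve $Z$.

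A non-trivial idempotent $\varepsilon\in\Gamma$ would give
$$Z=(Z\cap\varepsilon E)\oplus(Z\cap(1-\varepsilon)E),$$
with both summands non-zero because $Z$ is essential. So $\Gamma$ is local.

Since $\operatorname{pd}E\le i$, we have $\operatorname{Ext}^1(E,Z)\cong\operatorname{Ext}^{i+1}(E,P_x)=0$. Every endomorphism of $E/Z$ therefore lifts to an element of $\Gamma$. So $\operatorname{End}(E/Z)$ is a quotient of $\Gamma$, and is local or zero. ∎

**Proof of Theorem A.** Suppose $A$ is Auslander–Gorenstein. Fix $y$ and put $x=\phi(y)$. By (F2), the last term of $E^\bullet(P_x)$ is $I_y$, in degree $g(y)$.

Let $I_z$ be a summand of $E^i(P_x)$ with $i<g(y)$. Then $g(z)\le i<g(y)$. Lemma 2 gives $w\leadsto z$ such that $I_w$ is a summand of some $\Omega^{-d}P_x$. By Lemma 3, $\Omega^{-d}P_x\cong I_w$. So $I_w$ is the last term of the coresolution, and $w=y$. Compatibility now gives $y\prec z$. Thus the first non-zero entry of row $\phi(y)$ is $t^{g(y)}$, in column $y$.

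Conversely, suppose $B(t)$ is of type $PU$. No column is zero, so all grades are finite. Assume inductively that $A$ is $k$-Gorenstein, and let $g(y)\le k$.

Put $x=\rho^{-1}(y)$. Then $I_y$ is a summand of $E^i(P_x)$ for some $i\ge g(y)$. Apply Lemma 2 to obtain $w$ and $d$. Since $B(t)_{xw}\ne0$, we have $y\preceq w$. Since $w\leadsto y$, compatibility forces $g(w)\le g(y)\le k$. Lemma 1 therefore applies to $w$, and gives
$$d=\operatorname{pd}I_w=g(w)\le g(y)\le i\le d.$$
Hence $d=i$, so $w=y$ and $\operatorname{pd}I_y=g(y)\le k$.

This applies to every summand $I_y$ of $E^k(A)$, so $A$ is $(k+1)$-Gorenstein. By induction, $\operatorname{pd}I_y=g(y)$ for all $y$, and (F1) finishes the proof. ∎

**Remark.** Both hypotheses of Theorem A are needed. A local algebra that is not self-injective has a non-zero $1\times1$ Bass matrix, but is not Auslander–Gorenstein. The pentagon lattice, with $\hat0<a<b<\hat1$ and $\hat0<c<\hat1$, is not Auslander regular. Yet its Bass matrix is of type $PU$ for the order $a\prec\hat0\prec b\prec c\prec\hat1$.

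## 3. Proof of Theorem C

### Incidence algebras

We regard modules over the incidence algebra of a finite poset $R$ as representations of $R$ whose maps point upwards. Put ${\uparrow}v=\{w:w\ge v\}$ and ${\downarrow}v=\{w:w\le v\}$.

For an up-set or down-set $X$, let $K_X$ be the representation equal to $K$ on $X$, with identity maps, and zero elsewhere. Then $P_v=K_{{\uparrow}v}$ and $I_v=K_{{\downarrow}v}$. Write $[X]$ for the indicator function of $X$. The matrix $M=-C$ is determined by
$$[{\uparrow}v]=\sum_w M_{vw}\,[{\downarrow}w].\tag{1}$$

For down-sets $X$ and $Y$, the restriction maps, with one sign changed, give an exact sequence
$$0\to K_{X\cup Y}\to K_X\oplus K_Y\to K_{X\cap Y}\to0.\tag{2}$$

### The posets

The construction is a poset analogue of the replicated algebras used in [CIM] to produce Auslander–Gorenstein algebras.

Let $Q=\{1,2,3\}\times\{+,-\}$. For $x\in Q$, let $r(x)$ be its first coordinate, and let $\bar x$ be obtained by changing its sign. Order $Q$ by declaring $x<y$ if and only if $r(x)<r(y)$. Then $Q\setminus{\uparrow}x={\downarrow}\bar x$.

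Let $m=2a$, where $a\geq2$ is even. The poset $R=R_m$ consists of a minimum $\hat0$, a maximum $\hat1$, and elements $x_i$ for $x\in Q$ and $0\le i\le m$. These are ordered by
$$x_i\le y_j\iff j\ge i+2,\quad\text{or}\quad j\in\{i,i+1\}\text{ and }x\le y.$$
This relation is transitive: if $x_i\le y_j\le z_k$ and $k\le i+1$, then $x\le y\le z$. The map $(r,\pm)_i\mapsto(4-r,\pm)_{m-i}$ extends to an order-reversing bijection of $R$.

Let $A$ be the incidence algebra of $R$. Define down-sets
$$F_i=\{\hat0\}\cup\{x_j:x\in Q,\ j<i\}\quad(-1\le i\le m+1),$$
$$G_i(x)=F_i\cup{\downarrow}x_i\quad(0\le i\le m).$$
In particular, $F_{-1}=F_0=\{\hat0\}$ and $G_0(x)={\downarrow}x_0$. The complements of the principal up-sets are
$$
\begin{aligned}
R\setminus{\uparrow}\hat0&=\emptyset,& R\setminus{\uparrow}x_i&={\downarrow}\bar x_{i+1}\quad(i<m),\\
R\setminus{\uparrow}\hat1&=F_{m+1},& R\setminus{\uparrow}x_m&=G_m(\bar x).
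\end{aligned}\tag{3}
$$

For $1\le i\le m$ we have $F_i\cap{\downarrow}x_i=G_{i-1}(x)$. So (2) gives
$$0\to K_{G_i(x)}\to I_{x_i}\oplus K_{F_i}\to K_{G_{i-1}(x)}\to0.\tag{4}$$

Now fix $0\le i\le m$. Put $T_0=F_{i-1}$, and $T_r={\downarrow}(r,+)_i\cup{\downarrow}(r,-)_i$ for $r=1,2,3$. Then ${\downarrow}(r,+)_i\cap{\downarrow}(r,-)_i=T_{r-1}$ and $T_3=F_{i+1}$. Write $J_{r,i}=I_{(r,+)_i}\oplus I_{(r,-)_i}$. Splicing three sequences of the form (2) gives an exact sequence
$$0\to K_{F_{i+1}}\to J_{3,i}\to J_{2,i}\to J_{1,i}\to K_{F_{i-1}}\to0.\tag{5}$$
For $i\geq1$ we have $x_{i-1}\le x_i$, so restriction defines a morphism from (5) for $i$ to (5) for $i-1$.

### Step 1. The Coxeter matrix

Put $\sigma_i=\sum_{x\in Q}(-1)^{r(x)+1}[{\downarrow}x_i]$. Taking dimension vectors in (4) and (5) gives
$$[G_i(x)]+[G_{i-1}(x)]=[{\downarrow}x_i]+[F_i],\qquad [F_{i+1}]+[F_{i-1}]=\sigma_i.$$
Since $4$ divides $m$, it follows that
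$$[G_m(x)]=\sum_{i=0}^m(-1)^i[{\downarrow}x_i]+\sum_{k=0}^{m/4-1}(\sigma_{4k+3}-\sigma_{4k+2}),\tag{6}$$
$$[F_{m+1}]=-[{\downarrow}\hat0]+\sum_{k=0}^{a}(-1)^k\sigma_{2k}.\tag{7}$$

We have $[{\uparrow}v]=[{\downarrow}\hat1]-[R\setminus{\uparrow}v]$. So (1), (3), (6) and (7) give every row of $M$. The support of row $v$ has a least element $\rho(v)$ in the partial order of $R$, namely
$$\rho(\hat0)=\hat1,\qquad\rho(x_i)=\bar x_{i+1}\ \ (i<m),\qquad\rho(x_m)=\bar x_0,\qquad\rho(\hat1)=\hat0.$$
For row $x_m$, this uses that only $\sigma_j$ with $j\ge2$ occur in (6).

The map $\rho$ is a permutation. Hence $C$ is of type $PU$ for every linear extension.

### Step 2. Ext groups

Fix $z\in F_1$. For a down-set $X$, put $H^n(X)=\operatorname{Ext}^n(S_z,K_X)$, taken to be zero for $n<0$. Then $H^*({\downarrow}v)=0$ for $v\ne z$. The sequence $0\to P_v\to I_{\hat1}\to K_{R\setminus{\uparrow}v}\to0$ gives
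$$\operatorname{Ext}^{n}(S_z,P_v)\cong H^{n-1}(R\setminus{\uparrow}v).\tag{8}$$
By (3), $g(z)-1$ is therefore the least degree in which $H^*(F_{m+1})$ or some $H^*(G_m(x))$ is non-zero.

Sequence (4) gives a long exact sequence
$$\cdots\to H^{n-1}(G_{i-1}(x))\to H^n(G_i(x))\to H^n(F_i)\to H^n(G_{i-1}(x))\to\cdots\tag{9}$$
whose degree-preserving maps are restrictions, up to sign. Dimension shifting along (5) gives
$$H^n(F_{i+1})\cong H^{n-3}(F_{i-1})\tag{10}$$
for $i\ge1$, and also for $i=0$ when $z=\hat0$.

**The case $z=y_0$.** Put $r=r(y)$. We have $H^*(F_0)=0$. For $i=0$, sequence (5) is an injective coresolution of $K_{F_1}$ in which $I_z$ occurs exactly once, in degree $3-r$. By (10),
$$H^*(F_{2k})=0,\qquad H^*(F_{2k+1})=K\text{ in degree }3k+3-r.\tag{11}$$
Combining (9) for $i=2k+1$ and $i=2k+2$, and omitting $x$ from the notation, we obtain an exact sequence
$$H^{n-2}(F_{2k+1})\to H^{n-2}(G_{2k})\to H^n(G_{2k+2})\to H^{n-1}(F_{2k+1})\to H^{n-1}(G_{2k}).\tag{12}$$

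Two statements follow by induction on $k$.

**(i)** For every $x$, we have $H^n(G_{2k}(x))=0$ when $n<2k-1$.

This is clear for $k=0$. If it holds for $k$ and $n<2k+1$, then both neighbours of the middle term of (12) vanish.

**(ii)** If $x\ne y$, then $H^n(G_{2k}(x))=K$ for $2k+2-r\le n\le3k+1-r$, and it is zero otherwise.

For $k=0$ the range is empty, and $H^*({\downarrow}x_0)=0$. If (ii) holds for $k$, then the two outer maps of (12) vanish for degree reasons. So $H^*(G_{2k+2}(x))$ consists of $H^*(G_{2k}(x))$ shifted up by $2$, together with one copy of $K$ in degree $3k+4-r$. This is (ii) for $k+1$.

From (i) and (11) we obtain
$$m\le g(y_0)\le3a+3.\tag{13}$$
From (ii) and (8) we obtain
$$B(t)_{\bar x_m,\,y_0}=t^{\,m+3-r(y)}\,(1+t+\dots+t^{a-1})\qquad(x\ne y).\tag{14}$$
Since $a$ is even, these entries vanish at $t=-1$. This is the information that the Coxeter matrix loses.

**The case $z=\hat0$.** Here $H^*(F_0)=H^*(F_{-1})=K$ in degree $0$. By (10), both $H^*(F_{2k})$ and $H^*(F_{2k-1})$ are $K$ in degree $3k$, whenever they are defined.

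The morphisms between the sequences (5) identify the restriction $H^*(F_{2k})\to H^*(F_{2k-1})$ with a shift of the restriction $H^*(F_{2k-2})\to H^*(F_{2k-3})$. Starting from the identity at $k=0$, all these restrictions are isomorphisms.

We claim that $H^*(G_{2k}(x))=0$ for $0\le k\le a$. This holds for $k=0$. If it holds for $k-1$, then (9) shows that $H^*(G_{2k-1}(x))\to H^*(F_{2k-1})$ is an isomorphism. Since
$$F_{2k}\supseteq G_{2k-1}(x)\supseteq F_{2k-1},$$
the restriction $H^*(F_{2k})\to H^*(G_{2k-1}(x))$ is also an isomorphism. Now (9) proves the claim for $k$.

So only $H^*(F_{m+1})$ contributes to the grade, and
$$g(\hat0)=3a+4.\tag{15}$$

### Step 3. Conclusion

The module $E^0(A)$ is a sum of copies of $I_{\hat1}=P_{\hat0}$. So it is projective, and $\hat1$ is the only element of grade $0$. For $i\ge1$, (3) gives a non-split exact sequence
$$0\to P_{\bar x_{i-1}}\to I_{\hat1}\to I_{x_i}\to0.$$
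Hence $g(x_i)=\operatorname{pd}I_{x_i}=1$. Together with (13) and (15), this gives
$$g(\hat0)>g(y_0)>g(x_i)>g(\hat1)\qquad(x,y\in Q,\ i\ge1).$$
By Step 1, $\rho(v)$ is then the unique element of largest grade in the support of row $v$ of $C$. So $C$ is of type $PU$ for every admissible order. This completes part 1.

By (13) and (15), no $I_z$ with $z\in F_1$ occurs in $E^n(A)$ for $n<m$. All other indecomposable injectives have projective dimension at most $1$. Hence $A$ is $m$-Gorenstein.

Taking $r(y)=1$ and $y\ne x$ in (14) shows that $\operatorname{id}P_{\bar x_m}\ge3a+1$ for every $x\in Q$. By the self-duality of $R$, we get $\operatorname{pd}I_{y_0}\ge3a+1>m$ for every $y\in Q$. But if $r(y)=3$, then (14) shows that $I_{y_0}$ is a summand of $E^m(A)$. So $A$ is not $(m+1)$-Gorenstein. ∎

## 4. Proof of Theorem D

Let $N$ be an interval of a finite lattice $L$. The *doubling* $L[N]$ is the set $(L\setminus N)\sqcup(N\times\{0,1\})$, with projection $\pi$ onto $L$. It is ordered by declaring $u\le v$ if and only if $\pi(u)\le\pi(v)$, except that no element of $N\times\{1\}$ lies below an element of $N\times\{0\}$.

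For a join-irreducible element $j$, let $j_*$ be its unique lower cover. For distinct join-irreducibles $j$ and $j'$, write $j\mathrel{D}j'$ if there is $p\in L$ with $j\le j'\vee p$ and $j\not\le j'_*\vee p$.

We use the following standard results [Day], [FJN, Chapter II]. For a finite lattice $L$, these conditions are equivalent:

- $L$ is congruence-uniform;
- $L$ is obtained from the one-element lattice by successively doubling intervals;
- the relation $D$ has no cycle, either in $L$ or in its dual.

Such lattices are semidistributive, and their sublattices are again congruence-uniform.

Let $M=M^L=-C$. Applying Möbius inversion to (1) gives
$$M_{xy}=\sum_{z\ge x\vee y}\mu(y,z).\tag{16}$$
Equation (1) also shows that $M^{-1}$ is the corresponding matrix of the dual lattice.

**Condition 2 implies condition 1.** Suppose $M$ is of type $PU$. The matrix $(M_{\rho^{-1}(u),v})_{u,v}$ is upper triangular, and hence so is its inverse. Thus
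$$M_{xy}\ne0\ \Rightarrow\ \rho(x)\preceq y,\qquad (M^{-1})_{yx}\ne0\ \Rightarrow\ y\preceq\rho(x).\tag{17}$$
In particular, $M^{-1}$ is of type $PU$ for the order obtained by pulling back $\prec$ along $\rho$. So condition 2 is self-dual, and it suffices to exclude $D$-cycles in $L$.

If $y$ is maximal in $L\setminus{\uparrow}x$, then $y\ne\hat1$ and the sum in (16) runs over all $z>y$. So $M_{xy}=-1$. Dually, if $x$ is minimal in $L\setminus{\downarrow}y$, then $(M^{-1})_{yx}=-1$.

Let $j\mathrel{D}j'$, with witness $p$. Choose a maximal element $y$ of $L\setminus{\uparrow}j$ with $y\ge j'_*\vee p$. Then $j'\not\le y$, since otherwise $j\le j'\vee p\le y$. As $j'_*\le y$, the element $j'$ is minimal in $L\setminus{\downarrow}y$. By (17),
$$\rho(j)\preceq y\preceq\rho(j').$$
Since $j\ne j'$, we have $\rho(j)\prec\rho(j')$. Hence $D$ has no cycle.

**Condition 1 implies condition 2.** We use induction on the number of elements, the one-element case being clear. Any larger congruence-uniform lattice has the form $L[N]$, where $L$ and $N$ are smaller congruence-uniform lattices.

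For $x\in L$, let $x^-$ and $x^+$ be the least and greatest elements of $\pi^{-1}(x)$. Then ${\uparrow}x^-=\pi^{-1}({\uparrow}x)$ and ${\downarrow}y^+=\pi^{-1}({\downarrow}y)$. Pulling back (1) along $\pi$ gives
$$[{\uparrow}x^-]=\sum_{y\in L}M^L_{xy}\,[{\downarrow}y^+].$$

For a function $f$ on $L[N]$, define a function $\delta f$ on $N$ by $\delta f(z)=f(z,0)-f(z,1)$. The operator $\delta$ kills every $[{\downarrow}y^+]$. For $x,y\in N$ we have
$$\delta[{\downarrow}(y,0)]=[N\cap{\downarrow}y],\qquad\delta[{\uparrow}(x,1)]=-[N\cap{\uparrow}x].$$
Applying $\delta$ to (1) for the row $(x,1)$ gives $M^{L[N]}_{(x,1),(y,0)}=-M^N_{xy}$.

List the rows $(x,1)$ before the rows $x^-$, and the columns $(y,0)$ before the columns $y^+$. Then
$$M^{L[N]}=\begin{pmatrix}-M^N&*\\0&M^L\end{pmatrix}.$$
By induction, both diagonal blocks are of type $PU$ for suitable orders of their columns. Concatenating these orders proves condition 2.

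**Conditions 2 and 3 are equivalent.** Call a permutation $\tau$ of $L$ a *transversal* if $M_{x,\tau(x)}\ne0$ for all $x$. Since $M$ is an integer matrix of determinant $1$, condition 3 holds exactly when there is a unique transversal.

If $M$ is of type $PU$, then $\rho$ is the unique transversal. Conversely, let $\rho$ be the unique transversal. Draw an arrow $\rho(x)\to y$ whenever $M_{xy}\ne0$ and $y\ne\rho(x)$. A directed cycle would give a second transversal. So there is a total order in which all arrows increase, and $M$ is of type $PU$ for this order.

**Rowmotion and the permanent.** Assume these conditions hold, so that $L$ is semidistributive. Label each cover $u\lessdot v$ by the least $j$ with $u\vee j=v$. By [Bar], every element $x$ is the join of the labels of its lower covers. Rowmotion is the permutation sending $x$ to the unique element $y$ whose upper covers carry that same set of labels.

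Let $y_1,\dots,y_k$ be the upper covers of this $y$. Then $x\vee y=y\vee y_1\vee\dots\vee y_k$. Rota's crosscut theorem says that $\mu(y,z)=\sum(-1)^{|T|}$, summed over the subsets $T\subseteq\{y_1,\dots,y_k\}$ with $y\vee\bigvee T=z$.

If $y_i\notin T$, semidistributivity gives $y_i\wedge(y\vee\bigvee T)=y$. So only the full set $T$ contributes to (16), and $M_{xy}=(-1)^k$.

Rowmotion is therefore a transversal, and so it equals $\rho$. The permanent of $C=-M$ is the product of the entries along this unique transversal. That product is $(-1)^{|L|+e}$. ∎
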